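# A short proof of the Kolb–Krejčiřík decay theorem for curved strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolb and Krejčiřík proved that, on a strip with compactly supported curvature, a Hardy inequality raises the polynomial decay rate of the heat semigroup from 1/4 to 3/4. We give a short proof under the same hypotheses. The upper bound comes from a coercivity estimate, one integration by parts, and the one-dimensional inequality $\|\varphi'\|_\infty^2\le2\|\varphi'\|_2\|\varphi''\|_2$. The lower bound comes from testing the heat equation against one arch of a sine. The proof also removes the $\varepsilon$-loss in the original estimate and allows polynomial weights in place of the Gaussian one.

## 1. Introduction

### Setting

Let $\Omega=\mathbb R\times(-a,a)$, with coordinates $(x,y)$. In Fermi coordinates, the strip of half-width $a$ about a geodesic on a surface of Gauss curvature $K$ is $\Omega$ with the metric $f^2dx^2+dy^2$, where
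$$
f_{yy}+Kf=0,\qquad f(x,0)=1,\qquad f_y(x,0)=0 .
$$
As in [KK], we assume
$$
K\in L^\infty(\Omega),\qquad \|K\|_\infty a^2<\tfrac12,\qquad K=0\ \text{ for } |x|>R. \tag{A}
$$
We may take $R\ge1$. Since $f(x,y)=1-\int_0^y(y-s)(Kf)(x,s)\,ds$, the number $d=\sup_y|f(x,y)-1|$ satisfies $d\le(1+d)/4$. Hence
$$
\tfrac23\le f\le\tfrac43,\qquad f=1\ \text{ for } |x|>R. \tag{1}
$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mathcal H=L^2(\Omega,f\,dx\,dy)$. Integrals, and norms with a subscript, refer to Lebesgue measure. All functions are real; complex data can be split into real and imaginary parts.

The two lowest Dirichlet eigenvalues of $(-a,a)$ are $E_1=(\pi/2a)^2$ and $4E_1$. The normalized ground state is $J(y)=a^{-1/2}\cos(\pi y/2a)$. The *first mode* of a function $u$ on $\Omega$ is
$$
Pu(x)=\int_{-a}^a u(x,y)J(y)\,dy .
$$

Let $H_K$ be the Dirichlet Laplace–Beltrami operator and put $L=H_K-E_1$. Thus $L$ is the self-adjoint operator in $\mathcal H$ with quadratic form
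$$
q[u]=\int_\Omega\big(f^{-1}u_x^2+fu_y^2-E_1fu^2\big),\qquad u\in H_0^1(\Omega).
$$
The *Hardy inequality* is the hypothesis that, for some measurable $\rho>0$,
$$
q[u]\ge\int_\Omega\rho f u^2\qquad\text{for all }u\in H^1_0(\Omega). \tag{H}
$$
No lower bound on $\rho$ is assumed, even locally. Note that (H) implies $L\ge0$.

For a weight $w=w(x)$, put
$$
D_w(t)=\sup\big\{\|e^{-tL}g\| : \|w^{1/2}g\|\le1\big\}.
$$
The *decay rate* $\Gamma_K$ is the supremum of all $\Gamma$ such that $(1+t)^{\Gamma}D_w(t)$ is bounded for $w=e^{x^2/4}$. The main theorem of [KK] says that (A) and (H) imply $\Gamma_K=3/4$. We prove it in the following stronger form.

**Theorem.** *Assume (A) and (H).*

**(a)** *There is a constant $C$ such that, for all $g\in\mathcal H$ and $t\ge0$,*
$$
\|e^{-tL}g\|\le C(1+t)^{-3/4}N(g),\qquad N(g):=\|g\|+\int_{\mathbb R}|x|\,|Pg(x)|\,dx .
$$

**(b)** *For $g_0=\mathbf 1_{(R,R+1)}(x)J(y)$ and $t\ge1$, we have $\|e^{-tL}g_0\|\ge\frac1{11}\,t^{-3/4}$.*

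**(c)** *If $w\ge1$ is continuous and $\int_{\mathbb R}x^2w^{-1}dx<\infty$, then $(1+t)^{3/4}D_w(t)$ lies between two positive constants for all $t\ge0$. In particular $\Gamma_K=3/4$, and the supremum defining $\Gamma_K$ is attained.*

### Earlier proofs

Kolb and Krejčiřík [KK] follow the method that Krejčiřík and Zuazua [KZ] developed for twisted tubes. They pass to self-similar variables and solve a non-autonomous equation in time-dependent weighted spaces. They then prove strong resolvent convergence to a harmonic oscillator with a Dirichlet condition at the origin, and convergence of the lowest eigenvalue. This gives the upper bound $C_\varepsilon(1+t)^{-3/4+\varepsilon}$. Their lower bound uses killed Brownian motion.

Grillo, Kovařík and Pinchover [GKP] obtain two-sided on-diagonal heat kernel bounds for twisted tubes, and deduce the endpoint exponent $3/4$ for a wider class of data. Their kernel bounds extend to subcritical local perturbations of a straight tube with sufficiently regular coefficients. The proof uses the boundary Harnack principle, comparison of Green functions, global positive solutions and weighted Nash inequalities. Under (A) the function $f$ is merely measurable in $x$, so their regularity assumption need not hold.

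Sobajima [S] proves the analogue of (a) for $-d^2/dx^2+V$ on the line, for bounded continuous $V\ge0$ with $0<\int|x|V<\infty$. He uses positive solutions, a weighted $L^1$ contraction property and a weighted Nash inequality.

### What is new

The main contribution is the proof. We derive (a) directly from a time-independent interpolation inequality, Lemma 2. No self-similar variables, limit operator, positive solution, Nash inequality or heat kernel is needed, and no result of [KK] is used.

Beyond calculus in Sobolev spaces, the upper bound uses only the spectral theorem and the Sobolev embeddings on an interval and a rectangle. The lower bound uses the fact that $e^{-tL}$ preserves positivity. The coefficient $f$ enters only through (1) and (H).

Compared with [KK], the statement gains the endpoint exponent and the weights $(1+|x|)^\alpha$ with $\alpha>3$. We do not recover the pointwise kernel bounds of [GKP].

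Several ingredients have precedents.

- Stretching a trial function in the ends, as in Lemma 1, is the device used in [GJ, DE] to produce bound states in bent tubes.
- Lemma 1 is related in spirit to the criteria in [P, BN] for the absence of threshold resonances.
- Lemma 2 is an endpoint relative of the one-dimensional Hardy–Rellich inequalities in [S, §3.1], which are proved there using positive solutions.
- The proof of (b) is Kaplan's eigenfunction method [K].

Below, $C$ denotes constants that depend only on $a$, $R$, $f$ and $\rho$.

## 2. The upper bound

Let $B=(-R,R)\times(-a,a)$ and $\Lambda=\{x\in\mathbb R:|x|>R\}$. For $u\in H_0^1(\Omega)$, put
$$
\varphi=Pu\in H^1(\mathbb R),\qquad v=u-\mathbf 1_\Lambda\,\varphi J .
$$
So $v$ is $u$ with its first mode removed in the two flat ends. There $v(x,\cdot)$ and $v_x(x,\cdot)$ are orthogonal to $J$. Therefore
$$
q[u]=p[u]+\int_\Lambda\varphi'^2, \tag{2}
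$$
where
$$
p[u]:=\int_B\big(f^{-1}u_x^2+fu_y^2-E_1fu^2\big)+\int_{\Omega\setminus B}\big(v_x^2+v_y^2-E_1v^2\big).
$$

The first lemma says that $p$, which depends only on $v$, is coercive.

**Lemma 1.** *For all $u\in H_0^1(\Omega)$,*
$$
\|v\|^2+\varphi(R)^2+\varphi(-R)^2\le C\,p[u].
$$

*Proof.* Stretch the first mode in the ends: let $\varphi_n=\varphi$ on $[-R,R]$, and $\varphi_n(\pm(R+s))=\varphi(\pm(R+s/n))$ for $s>0$. The function $u+(\varphi_n-\varphi)J$ lies in $H_0^1(\Omega)$, has first mode $\varphi_n$, and has the same $v$ as $u$. Applying (H) and (2) to it gives $\int_B\rho fu^2\le p[u]+n^{-1}\int_\Lambda\varphi'^2$. Letting $n\to\infty$,
$$
\int_B\rho fu^2\le p[u]. \tag{3}
$$

Put $X=\|u\|_{H^1(B)}^2+\|v\|_{L^2(\Omega\setminus B)}^2$. Since $v(x,\cdot)\perp J$ in the ends, $\int_{\Omega\setminus B}v_y^2\ge4E_1\int_{\Omega\setminus B}v^2$. With (1), the definition of $p$ now gives
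$$
X\le C\,p[u]+C\int_Bu^2 .
$$
Split $B$ into $B_\delta=B\cap\{\rho f<\delta\}$ and its complement. By (3), the Cauchy–Schwarz inequality and the embedding $H^1(B)\subset L^4(B)$,
$$
\int_Bu^2\le\delta^{-1}p[u]+|B_\delta|^{1/2}\|u\|_{L^4(B)}^2\le\delta^{-1}p[u]+C|B_\delta|^{1/2}X .
$$
Since $\rho>0$, we have $|B_\delta|\to0$ as $\delta\to0$. Fixing a small $\delta$, we obtain $X\le C\,p[u]$.

Finally, $\|v\|^2\le\frac43X$ and $\varphi(\pm R)^2\le C\|\varphi\|_{H^1(-R,R)}^2\le CX$. ∎

**Lemma 2.** *For all $u\in\operatorname{Dom}(L)$ and all $g\in\mathcal H$ with $N(g)<\infty$,*
$$
|(g,u)|\le C\,N(g)\,\big(\|u\|^{1/4}\|Lu\|^{3/4}+\|Lu\|\big).
$$

*Proof.* We first bound the slope $M:=\sup_\Lambda|\varphi'|$. Pairing $Lu$ with $\psi(x)J(y)$, for $\psi\in C_c^\infty(\Lambda)$, shows that
$$
-\varphi''=PLu\quad\text{on }\Lambda. \tag{4}
$$
Hence $\varphi\in H^2(\Lambda)$ and $\|\varphi''\|_{L^2(\Lambda)}\le\|Lu\|$. By (2) and $p\ge0$, we also have $\|\varphi'\|_{L^2(\Lambda)}^2\le q[u]\le\|u\|\|Lu\|$. Integrating $(\varphi'^2)'=2\varphi'\varphi''$ from infinity gives
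$$
M^2\le2\|\varphi'\|_{L^2(\Lambda)}\|\varphi''\|_{L^2(\Lambda)}\le2\|u\|^{1/2}\|Lu\|^{3/2}. \tag{5}
$$

Next we bound $S:=\|v\|+|\varphi(R)|+|\varphi(-R)|$. By (2) and (4),
$$
\begin{aligned}
p[u]&=(Lu,u)-\int_\Lambda\varphi'^2=(Lu,v)-\int_\Lambda(\varphi\varphi''+\varphi'^2)\\
&=(Lu,v)+\varphi(R)\varphi'(R)-\varphi(-R)\varphi'(-R),
\end{aligned}
$$
where $\varphi'(\pm R)$ are the limits from within $\Lambda$. Lemma 1 now gives $S^2\le C\,p[u]\le CS(\|Lu\|+M)$. Thus
$$
S\le C(\|Lu\|+M). \tag{6}
$$

On $\Lambda$ we have $|x|\ge1$, so $|\varphi(x)|\le S+|x|M\le|x|(S+M)$. Therefore
$$
|(g,u)|\le\|g\|\|v\|+\int_\Lambda|Pg|\,|\varphi|\le N(g)\,(S+M).
$$
Inserting (6) and (5) proves the lemma. ∎

**Proof of (a).** We may assume $N(g)<\infty$. For $t\le1$, use $\|e^{-tL}g\|\le\|g\|$.

For $t\ge1$, put $h=e^{-tL}g$ and $u=e^{-tL}h$. Since $L\ge0$, the spectral theorem gives $\|u\|\le\|h\|$ and $\|Lu\|\le t^{-1}\|h\|$. By Lemma 2,
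$$
\|h\|^2=(g,u)\le C\,N(g)\,(t^{-3/4}+t^{-1})\,\|h\| .
$$
Hence $\|h\|\le Ct^{-3/4}N(g)$. ∎

## 3. The lower bound and the decay rate

We use the first Beurling–Deny criterion [D, §1.3]. It says that a non-negative self-adjoint operator on a real $L^2$ space generates a positivity-preserving semigroup if the map $u\mapsto|u|$ preserves its form domain and does not increase its form. This applies to $L$, because $q[|u|]=q[u]$ on $H_0^1(\Omega)$.

**Proof of (b).** Fix $t\ge1$ and put $r=\sqrt t$. Let
$$
k(x)=\sin\frac{x-R}{r}\quad\text{on }[R,R+\pi r],\qquad k=0\quad\text{elsewhere}.
$$
For $s\ge0$, put $\varphi_s=Pe^{-sL}g_0$ and
$$
m(s)=(e^{-sL}g_0,kJ)=\int k\varphi_s .
$$
Since $g_0\ge0$, we have $\varphi_s\ge0$. For $s>0$, equation (4) and two integrations by parts give
$$
m'(s)=\int_R^{R+\pi r}k\varphi_s''=\frac{\varphi_s(R)+\varphi_s(R+\pi r)}{r}-\frac{m(s)}{r^2}\ge-\frac{m(s)}{t}.
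$$
As $m$ is continuous at $0$, it follows that $m(t)\ge m(0)/e$. Moreover,
$$
m(0)=\int_0^1\sin(\xi/r)\,d\xi\ge\frac1{\pi r},\qquad \|kJ\|^2=\frac{\pi r}2 .
$$
By the Cauchy–Schwarz inequality,
$$
\|e^{-tL}g_0\|\ge\frac{m(t)}{\|kJ\|}\ge\frac{\sqrt2}{e\,\pi^{3/2}}\,r^{-3/2}\ge\frac1{11}\,t^{-3/4}. \qquad ∎
$$

**Proof of (c).** By the Cauchy–Schwarz inequality and (1),
$$
N(g)\le\|g\|+\Big(\int_{\mathbb R} x^2w^{-1}\Big)^{1/2}\Big(\int_{\mathbb R} w\,|Pg|^2\Big)^{1/2}\le C_w\|w^{1/2}g\| .
$$
So (a) gives the upper bound on $D_w$. The lower bound follows from (b), because $\|w^{1/2}g_0\|<\infty$ and $D_w$ is non-increasing. The weight $e^{x^2/4}$ is admissible, so $\Gamma_K=3/4$. ∎

This completes the proof of the theorem.

## 4. Complement: negative curvature implies (H)

The main theorem of [KK] takes (H) as a hypothesis. That paper verifies it for negatively curved strips under additional conditions, such as thinness. To make the geometric application self-contained too, we show by the classical ground-state substitution that no additional condition is needed. This section is not used above.

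**Proposition.** *Assume (A). If $K\le0$ and $K$ is not zero almost everywhere, then (H) holds. Hence the theorem applies and $\Gamma_K=3/4$.*

*Proof.* We have $f_y=-\int_0^yKf\,ds$, so $yf_y\ge0$. Also $yJ'(y)<0$ for $y\ne0$. Hence $W:=-f_yJJ'$ is bounded, non-negative, and not zero almost everywhere.

Write $u\in C_c^\infty(\Omega)$ as $u=Jz$. Integrating by parts in $y$ and using $J''=-E_1J$, we get
$$
q[u]=\int_\Omega J^2\big(f^{-1}z_x^2+fz_y^2\big)+\int_\Omega Wz^2 .
$$
Exhaust $\Omega$ by rectangles $Q_n\Subset\Omega$, $n\ge1$, with $\int_{Q_n}W>0$. Let $\bar z$ be the mean of $z$ over $Q_n$. Since $J$ is bounded below by a positive constant on $Q_n$, the Poincaré inequality bounds $\|z-\bar z\|^2_{L^2(Q_n)}$ by a multiple of $q[u]$. The same then holds for $\bar z^2$, because
$$
\bar z^2\int_{Q_n}W\le2\int_{Q_n}Wz^2+2\|W\|_\infty\|z-\bar z\|_{L^2(Q_n)}^2 .
$$
Thus $\int_{Q_n}fu^2\le C_n\,q[u]$, with constants $C_n\ge1$ independent of $u$.

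The bounded positive function $\rho=\sum_{n\ge1}2^{-n}C_n^{-1}\mathbf 1_{Q_n}$ therefore satisfies (H) on $C_c^\infty(\Omega)$, and by density on $H_0^1(\Omega)$. ∎

## References

[BN] F. L. Bakharev and S. A. Nazarov, *Criteria for the absence and existence of bounded solutions at the threshold frequency in a junction of quantum waveguides*, arXiv:1705.10481.

[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

[DE] P. Duclos and P. Exner, *Curvature-induced bound states in quantum waveguides in two and three dimensions*, Rev. Math. Phys. **7** (1995), 73–102.

[GJ] J. Goldstone and R. L. Jaffe, *Bound states in twisting tubes*, Phys. Rev. B **45** (1992), 14100–14107.

[GKP] G. Grillo, H. Kovařík and Y. Pinchover, *Sharp two-sided heat kernel estimates of twisted tubes and applications*, Arch. Ration. Mech. Anal. **213** (2014); arXiv:1105.0842.

[K] S. Kaplan, *On the growth of solutions of quasi-linear parabolic equations*, Comm. Pure Appl. Math. **16** (1963), 305–330.

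[KK] M. Kolb and D. Krejčiřík, *The Brownian traveller on manifolds*, J. Spectr. Theory **4** (2014), 235–281; arXiv:1108.3191. The main theorem is Theorem 7.3 of the arXiv version.

[KZ] D. Krejčiřík and E. Zuazua, *The Hardy inequality and the heat equation in twisted tubes*, J. Math. Pures Appl. **94** (2010), 277–303.

[P] K. Pankrashkin, *Eigenvalue inequalities and absence of threshold resonances for waveguide junctions*, arXiv:1606.09620.

[S] M. Sobajima, *Optimal decay for one-dimensional damped wave equations with potentials via a variant of Nash inequality*, arXiv:2308.15680.
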